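\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\SS{{\mathbb S}}
\def\F{{\cal F}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\N{{\cal N}}
\def\O{{\cal O}}
\def\osp{\mathfrak{osp}}
\def\End{\mathop{\rm End}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\ba{{\bf a}}
\def\bt{{\bf t}}
\def\S{{\sf S}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A classification of generalized quantum statistics by ergodic\\[1mm]
actions of $U(p)\times U(q)$ and the parastatistics Fock space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fock spaces of identical particles are classified without assuming any commutation relations. The assumptions are unitary invariance, cluster decomposition, finite order (the Young diagrams lie in a $(p|q)$-hook), and subexponential growth of the multiplicities of these diagrams. Every such space is given by a generalized Green ansatz, in which the Clifford algebra is replaced by a von Neumann algebra with an ergodic action of $U(p)\times U(q)$. This algebra is unique. As a consequence, the multiplicities either grow exponentially or never exceed those of $p$ bosonic and $q$ fermionic flavours. The multiplicity-free Fock spaces of one species are also determined, in any order. They form two infinite-dimensional families, and Green's paraboson and parafermion Fock spaces are the only members in which all vacuum expectation values cluster.
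\end{abstract}

\section{Introduction}

Generalizations of Bose and Fermi statistics have been part of quantum theory since Green introduced parabosons and parafermions~\cite{Green}. The list now includes mixed parastatistics~\cite{GM,Palev}, $\Z_2\times\Z_2$-graded statistics~\cite{Tolstoy,SV2}, quons~\cite{Greenberg} and $R$-matrix paraparticles~\cite{WH}. In each case one postulates commutation relations and then constructs the Fock space. For Green's relations this leads to the representations $V(p)$ of $\osp(2m+1|2n)$, whose Gelfand--Zetlin basis and matrix elements were obtained by Stoilova and Van der Jeugt~\cite{SV}.

The converse problem is to decide which Fock spaces can exist at all, and what distinguishes Green's among them. Several partial answers are known. In first quantization, Hartle, Stolt and Taylor found that the allowed Young diagrams fill a hook, unless all of them are allowed~\cite{HST}. Doplicher, Haag and Roberts determined the statistics of superselection sectors, starting from a local net of observables~\cite{DHR,DR}. Govorkov treated number operators that are quadratic in the fields~\cite{Gov}. Medina S\'anchez and Daki\'c classified partition functions that factorize over the modes~\cite{MD}, a property which Green's do not have in general. Fock spaces with unitary symmetry and no prescribed relations are studied as generalized Brownian motions~\cite{BS,GuM,BG}, where many examples have been constructed.

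Here we solve the converse problem for Fock spaces of finite order whose degeneracies carry no extensive entropy. Green's ansatz writes a paraboson as $\sum_a\theta_a\otimes b_a^+$, with Clifford generators $\theta_a$ and ordinary bosons $b_a^+$. Our main result, Theorem~\ref{main}, says that every such statistics has a similar form. The $b_a^+$ are $p$ bosons and $q$ fermions, and the $\theta_a$ are replaced by generators of a unique von Neumann algebra on which $U(p)\times U(q)$ acts ergodically. Conversely, all such generators define a statistics. We then derive Green's triple relations, and the integrality of the order, from cluster decomposition and one condition on three-particle states (Theorems~\ref{weighted} and~\ref{Vp}).

The closest reconstruction theorem known to us is that of Pinzari and Roberts~\cite{PR}. It produces an ergodic action from a functor that is defined on all representations of the group and satisfies an additional compatibility axiom. A Fock space supplies only polynomial representations and need not satisfy that axiom. We obtain ergodicity instead from a quantum spin chain of zero entropy, using the Cuntz algebra method of~\cite{BJKW}. The step from zero entropy to vanishing conditional mutual information also underlies the criterion for Haag duality of Liu and van Luijk~\cite{LvL}. Averages of transpositions are used as in Okounkov's proof of Thoma's theorem~\cite{Ok}.

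Section~2 contains the axioms and the generalized ansatz. The classification is proved in Section~3. Section~4 deals with multiplicity-free spaces and the parastatistics Fock space, and Section~5 lists what remains open.

\section{Fock spaces and the generalized Green ansatz}

Let $V$ be the linear span of orthonormal modes $f_1,f_2,\ldots$, and let $t=1,\ldots,r$ label the species. By a {\em Fock space} we mean an inner product space $\F$ with a unit vector $|0\rangle$ and operators $c_t^+(f)$, linear in $f\in V$, such that the vectors
\[
|\xi,\bt\rangle=c^+_{t_1}(g_1)\cdots c^+_{t_N}(g_N)|0\rangle,\qquad \xi=g_1\otimes\cdots\otimes g_N\in V^{\otimes N},
\]
span $\F$ and the following two axioms hold.
\begin{itemize}
\item[(S)] {\em Symmetry.} Inner products of these vectors do not change when an element of $U(d)$, for any $d$, is applied to all modes. They are normalized by $\langle f,t|f',t'\rangle=\delta_{tt'}\langle f,f'\rangle$.
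\item[(C)] {\em Cluster decomposition.} Let $P,P'$ be polynomials in the creation operators of a subspace $V_1$, and $Q,Q'$ polynomials in those of $V_2\perp V_1$. Then
\[
\langle PQ\,0|P'Q'\,0\rangle=\langle P\,0|P'\,0\rangle\,\langle Q\,0|Q'\,0\rangle .
\]
\end{itemize}
Two Fock spaces are identified if their inner products agree. By (S), different particle numbers are orthogonal, and Schur--Weyl duality gives
\begin{equation}
\langle\xi,\bt|\eta,\bt'\rangle=\sum_{\sigma\in S_N}\langle\xi,\sigma\eta\rangle\,\varphi(\sigma)_{\bt\bt'}
\label{gram}
\end{equation}
for unique matrices $\varphi(\sigma)\in\End(\C^r)^{\otimes N}$. Axiom (C) and the normalization become
\begin{equation}
\varphi(\sigma\times\sigma')=\varphi(\sigma)\otimes\varphi(\sigma'),\qquad \varphi(1)=1 .
\label{mult}
\end{equation}
The null vectors of~\eqref{gram} are stable under linear substitutions of the modes. By~\eqref{mult} they are stable under left and right multiplication by a creation operator of a new mode, hence of any mode. So they form a two-sided ideal. Thus $P|0\rangle=0$ implies $P=0$, and every $\varphi$ that satisfies~\eqref{mult} and makes~\eqref{gram} positive semidefinite defines a Fock space.

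Let $\rho_\lambda$ be a real orthogonal form of the irreducible representation of $S_N$ with diagram $\lambda$, and let $\SS_\lambda$ be the Schur functor. Then
\begin{equation}
\F=\bigoplus_\lambda m_\lambda\,\SS_\lambda(V),\qquad m_\lambda=\mathop{\rm rank}\Gamma_\lambda,\qquad
\Gamma_\lambda=\sum_\sigma\rho_\lambda(\sigma)\otimes\varphi(\sigma)\geq0 .
\label{dec}
\end{equation}
We say that $\F$ has {\em type $(p|q)$} if $m_\lambda=0$ whenever $\lambda_{p+1}>q$, and {\em finite order} if it has some type. The states counted by $m_\lambda$ cannot be separated by the generators of $U(d)$, which include all free Hamiltonians that act equally on the species. The last condition says that this degeneracy has no extensive entropy.
\begin{itemize}
\item[(Z)] {\em Zero entropy.} With $D_N=\sum_{|\lambda|=N}m_\lambda$, one has $\liminf_N N^{-1}\log D_N=0$.
\end{itemize}

An action of a compact group on a von Neumann algebra is {\em ergodic} if its only fixed points are the scalars. We need the following result~\cite{HLS}.

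\begin{theo}[H{\o}egh-Krohn, Landstad, St{\o}rmer]\label{HLS}
Let a compact group $H$ act continuously and ergodically on a von Neumann algebra $M$. The unique invariant normal state $\tau$ is a faithful trace, and each irreducible representation $\pi$ of $H$ occurs in $L^2(M,\tau)$ at most $\dim\pi$ times.
\end{theo}

Let $K=\C^{p|q}$ have a homogeneous orthonormal basis $|a\rangle$, with parities $|a|\in\{0,1\}$. The group $S_N$ acts on $K^{\otimes N}$ by permutations with the usual signs. A diagram $\lambda$ occurs in this action exactly when $\lambda_{p+1}\leq q$, and its multiplicity space is $\SS_\lambda(K)$~\cite{BR}. The supersymmetric Cauchy identity shows that $\sum_{|\lambda|=N}(\dim\SS_\lambda K)^2$ is the dimension of the $N$th supersymmetric power of $K\otimes K^*$. Hence
\begin{equation}
d_N=\sum_{|\lambda|=N}\dim\SS_\lambda(K)\quad\hbox{grows at most polynomially in }N .
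\label{poly}
\end{equation}

A {\em Green datum} of type $(p|q)$ consists of a compact group $H$ acting on $K$ by even unitaries, an ergodic action of $H$ on a von Neumann algebra $M$, and elements $w_{at}\in M$ such that
\begin{equation}
\sum_a|a\rangle\otimes w_{at}\ \hbox{ is $H$-invariant for each }t,\qquad \sum_a\tau(w_{at}^*w_{at'})=\delta_{tt'} .
\label{datum}
\end{equation}
Let $b_a^+(f)$ be the creation operators on the supersymmetric algebra of $V\otimes K$. They are bosonic for even $a$ and fermionic for odd $a$. The {\em generalized Green ansatz} is
\begin{equation}
c_t^+(f)=\sum_a w_{at}\otimes b_a^+(f),\qquad |0\rangle=1\otimes{\rm vac}\in L^2(M,\tau)\otimes{\rm Sym}(V\otimes K),
\label{ansatz}
\end{equation}
and $\F$ is the subspace generated from $|0\rangle$ by these operators.

\begin{prop}\label{converse}
The ansatz~\eqref{ansatz} defines a Fock space with $m_\lambda\leq\dim\SS_\lambda(K)$ for all $\lambda$. In particular it has type $(p|q)$ and satisfies {\rm(Z)}.
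\end{prop}

\pf Write $w_{\ba\bt}=w_{a_1t_1}\cdots w_{a_Nt_N}$. Wick's theorem gives~\eqref{gram} with
\begin{equation}
\varphi(\sigma)_{\bt\bt'}=\tau\Bigl(\sum_{\ba,\ba'}\langle\ba|\sigma|\ba'\rangle\,w_{\ba\bt}^*w_{\ba'\bt'}\Bigr).
\label{phi}
\end{equation}
The argument of $\tau$ is $H$-invariant, so it is a scalar. In the expression for $\varphi(\sigma\times\sigma')$ the sum belonging to $\sigma$ stands in the middle and can therefore be taken out. This proves~\eqref{mult}. Next, $\F$ consists of $H$-invariant vectors, and ${\rm Sym}(V\otimes K)=\bigoplus_\lambda\SS_\lambda(V)\otimes\SS_\lambda(K)$. By Theorem~\ref{HLS},
$m_\lambda\leq\dim(L^2(M)\otimes\SS_\lambda K)^H\leq\dim\SS_\lambda K$. Now use~\eqref{poly}. \qed

Here are some examples. The $\theta_a$ are anticommuting self-adjoint unitaries, and ${\rm Cl}_p$ is the Clifford algebra on $p$ of them.
\begin{enumerate}
\item Take $H=U(p)\times U(q)$ and $M=L^\infty(H)$, with the matrix coefficients as $w_{at}$. This gives $p$ ordinary bosons and $q$ ordinary fermions, and $m_\lambda=\dim\SS_\lambda(K)$.
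\item Take $H=O(p)$, $M={\rm Cl}_p$ and $w_a=\theta_a/\sqrt p$. This is Green's ansatz for parabosons if $K=\C^{p|0}$, and for parafermions if $K=\C^{0|p}$.
\item Take $K=\C^{p|p}$, $H=O(p)\times\Z_2^2$ and $M={\rm Cl}_p\otimes\End(\C^2)$. Couple the odd basis vectors to one species by $\theta_a\otimes\sigma_x/\sqrt p$, and the even ones to a second species by $\theta_a\otimes\sigma_z/\sqrt p$, where $\sigma_x,\sigma_z$ are Pauli matrices. With $m$ and $n$ modes for the two species, this is the $\osp(2m+1|2n)$ module $V(p)$ of~\cite{SV}. Omitting the Pauli matrices gives relative paraboson relations.
\item Take $K=\C^{3|0}$, $H=SO(3)$, $M=\End(\C^{2j+1})$ and $w_a=J_a/\sqrt{j(j+1)}$, with $J_a$ the spin matrices. Then $\varphi((12))=1-1/(j(j+1))$. For $j=\frac12$ these are parabosons of order~3.
\end{enumerate}

\section{Classification of the Fock spaces of finite order}

\subsection{General considerations}

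Fix a Fock space $\F$ of type $(p|q)$ and put $G=U(p)\times U(q)$. We first turn $\varphi$ into a state of a spin chain.

Let $\A$ be the C$^*$-algebra of the chain on $\Z$ with one-site space $W=K\otimes\C^r$, and let $\A_I$ be the algebra of an interval $I$. The group $G$ acts on the factor $K$ at every site. Let $\B_I\subset\A_I^G$ be generated by the signed swaps of neighbouring factors $K$ and by all operators on the factors $\C^r$. Write $\B=\B_\Z$. The subscripts $+$ and $-$ stand for $I=[1,\infty)$ and $I=(-\infty,0]$.

Define a functional on $\C[S_N]\otimes\End(\C^r)^{\otimes N}$ by
\begin{equation}
\Phi\bigl(\sigma\otimes|\bt\rangle\langle\bt'|\bigr)=r^{-N}\varphi(\sigma)_{\bt\bt'} .
\label{Phi}
\end{equation}
By Fourier inversion on $S_N$, its density matrix in the block $\lambda$ is a positive multiple of the transpose of $\Gamma_\lambda$. So $\Phi$ is a state. It vanishes on the blocks outside the hook, and hence it is a state of $\B_{[1,N]}$. By~\eqref{mult} these states extend to a shift-invariant state $\Phi$ of $\B$, which factorizes between $\B_-$ and $\B_+$.

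\begin{prop}\label{lift}
There is exactly one state $\omega$ of $\A$ that extends $\Phi$ and is invariant under $G$ and the shift. It satisfies
\begin{equation}
\omega(xy)=\omega(x)\omega(y)\qquad(x\in\A_-^G,\ y\in\A_+^G).
\label{fact}
\end{equation}
The restriction of $\omega$ to $N$ consecutive sites has rank at most $D_Nd_N$.
\end{prop}

\pf Extend $\Phi$ to any state of $\A$, average over $G$ and over the shifts $1,\ldots,N$, and take a weak$^*$ limit point. This gives a state $\omega$ with the required invariance. The support of $\Phi$ in $\B_{[1,N]}$ has expectation $1$ in $\omega$. As an operator on $W^{\otimes N}$ it has rank $\sum_{|\lambda|=N} m_\lambda\dim\SS_\lambda K\leq D_Nd_N$. This proves the last assertion.

Let $z_i$ be the grading operator of $K$ at site $i$, and $z_J=\prod_{i\in J}z_i$. By Schur--Weyl duality for $U(p)\times U(q)$, for finite $I$ the algebra $\A_I^G$ is spanned by the $bz_J$ with $b\in\B_I$ and $J\subset I$. We show that $z_i$ can be recovered from permutations on either side of $i$. We work in the GNS representation of any invariant extension $\omega$, with cyclic vector $\Omega$.

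Let $e^i_{ab}$ be the matrix units of $K$ at site $i$. For $i<j$ the signed transposition is
\[
(i\,j)=\sum_{a,b}(-1)^{|a||b|}\,e^i_{ab}\,(z_{i+1}\cdots z_{j-1})^{|a|+|b|}\,e^j_{ba}.
\]
Average this over $j=i+1,\ldots,i+N$. If $|a|\neq|b|$, put $y_j=z_{i+1}\cdots z_{j-1}e^j_{ba}$. For $j\ne j'$ the operator $y_j$ anticommutes with $y_{j'}$ and $y_{j'}^*$. Hence $\|\sum_jy_j\|^2\leq2N$, and these terms disappear as $N\to\infty$.

If $|a|=|b|$, the averages of $e^j_{ba}$ converge on $\Omega$ by the mean ergodic theorem. They commute asymptotically with local operators, so they converge strongly to a central, shift-invariant operator $X_{ab}$. The limit does not depend on $i$, and is the same if we average to the left. Put $X_{ab}=0$ for $|a|\ne|b|$. Then $X=(X_{ab})$ is a positive matrix with central entries. For any matrix $Y$ with central entries write $Y^{(i)}=\sum Y_{ab}e^i_{ab}$. We have shown that
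\begin{equation}
O_i=\lim_{N\to\infty}\frac1N\sum_{j=1}^{N}(i,\,i\pm j)=z_iX^{(i)}
\label{Oi}
\end{equation}
exists strongly, for both signs.

Let $Q$ be the kernel projection of $X$. Its entries are shift-invariant, so $\langle\Omega,Q^{(i)}\Omega\rangle$ is independent of $i$. Averaging over $i$ shows that it equals $\langle\Omega,\sum Q_{ab}X_{ba}\Omega\rangle=0$. Thus $Q^{(i)}\Omega=0$. The operators $\zeta_i=\sgn(O_i)=z_i(1-Q^{(i)})$ therefore satisfy
\[
z_J\Omega=\zeta_J\Omega,\qquad \zeta_J=\prod_{i\in J}\zeta_i .
\]
By~\eqref{Oi}, $\zeta_i$ lies in the weak closure of $\B_{[i,\infty)}$ and also in that of $\B_{(-\infty,i]}$.

It follows that $\omega(bz_J)=\langle\Omega,b\zeta_J\Omega\rangle$ can be computed inside the GNS representation of $\Phi$. Since $\omega$ is $G$-invariant, it is unique. Finally, let $x=bz_J$ lie in the left half and $y=b'z_{J'}$ in the right half. Then $xy\Omega=(b\zeta_J)(b'\zeta_{J'})\Omega$, and the two factors lie in the weak closures of $\B_-$ and $\B_+$. The factorization of $\Phi$ extends to these closures, which gives~\eqref{fact}. \qed

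\subsection{Construction of the auxiliary algebra}

From now on assume (Z). Write $\S$ for von Neumann entropy, and
\[
I(A:C|L)=\S(AL)+\S(LC)-\S(L)-\S(ALC).
\]
We use the following recovery theorem~\cite{FR}.

\begin{theo}[Fawzi, Renner]\label{FR}
For every state $\varrho_{ALC}$ of three finite-dimensional systems there is a quantum channel ${\cal R}$ from $L$ to $LC$ with
$\|\varrho_{ALC}-({\rm id}\otimes{\cal R})\varrho_{AL}\|_1\leq2\sqrt{I(A:C|L)}$.
\end{theo}

\begin{prop}\label{pure}
The restriction of $\omega$ to $\A_+^G$ is a pure state.
\end{prop}

\pf Let $\S_N$ be the entropy of $N$ consecutive sites. By strong subadditivity, $\S_N$ is concave in $N$. Moreover $\S_N\leq\log(D_Nd_N)$. So (Z) and~\eqref{poly} give $\S_{N+k}-\S_N\to0$ for each fixed $k$.

Let $\psi$ be a positive functional on $\A_+^G$ with $\psi\leq\omega$. Extend it to $\A_+$ by averaging over $G$; the inequality still holds. Consider the three intervals
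\[
L=[1-N,0],\qquad A=[1,k],\qquad R=[k+1,k+N],
\]
and purify the state of $LAR$ by a system $C$. Since $\S(LC)=\S(AR)$ and $\S(ALC)=\S(R)$,
\[
I(A:C|L)=2(\S_{N+k}-\S_N)=:\epsilon_N\longrightarrow0 .
\]
The system $LC$ purifies $AR$, and $\psi\leq\omega$ on $AR$. Hence there is an operator $0\leq T\leq1$ on $LC$ such that $\psi(x)$ is the expectation of $x\otimes T$ for all $x$ on $AR$.

Apply Theorem~\ref{FR} and put $y={\cal R}^*(T)\in\A_L$. For $x\in\A_A^G$ we get
\[
|\psi(x)-\omega(yx)|\leq2\sqrt{\epsilon_N}\,\|x\| .
\]
As $\omega$ and $x$ are $G$-invariant, we may replace $y$ by its average over $G$. Then $\omega(yx)=\omega(y)\omega(x)$ by~\eqref{fact}. The case $x=1$ gives $|\psi(1)-\omega(y)|\leq2\sqrt{\epsilon_N}$. Letting $N\to\infty$, we find $\psi(x)=\psi(1)\omega(x)$. Since $k$ was arbitrary, $\psi$ is a multiple of $\omega$. \qed

Let $i=(a,t)$ run over the basis of $W$. Let $\O$ be the Cuntz algebra generated by isometries $s_i$ with $\sum_is_is_i^*=1$. It is the closed span of the $s_Js_I^*$, where $I,J$ are words. Let $G$ act on $\O$ so that each $\sum_a|a\rangle\otimes s_{(a,t)}$ is invariant.

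The map $|I\rangle\langle J|\mapsto s_Js_I^*$ is an equivariant anti-isomorphism from $\A_+$ onto the subalgebra of $\O$ fixed by the scalars $U(1)\subset G$. So there is a $G$-invariant state $\hat\omega$ of $\O$ with
\begin{equation}
\hat\omega(s_Js_I^*)=\begin{cases}\omega(|I\rangle\langle J|)&\hbox{if }|I|=|J|,\\ 0&\hbox{otherwise.}\end{cases}
\label{hat}
\end{equation}
Its restriction to $\O^G$ is pure by Proposition~\ref{pure}. Let $\N$ be the weak closure of $\O$ in the GNS representation of $\hat\omega$, and let $P$ be the support of $\hat\omega$ in $\N$. Put
\begin{equation}
M=P\N P,\qquad v_i=Ps_iP,\qquad w_{at}=\sqrt r\,v_{(a,t)} .
\label{M}
\end{equation}

\begin{prop}\label{exist}
The triple $(G,M,w)$ is a Green datum, $M$ is generated by the $w_{at}$, and the ansatz~\eqref{ansatz} gives back $\F$.
\end{prop}

\pf The group $G$ acts on $\N$ and fixes $P$. So $P$ is also the support of $\hat\omega$ in $\N^G$. Averaging over $G$ shows that $\N^G$ is the weak closure of $\O^G$. The support of a normal state that is pure on a weakly dense C$^*$-subalgebra is a minimal projection. Hence $M^G=P\N^GP=\C P$, and the action on $M$ is ergodic. By Theorem~\ref{HLS}, the restriction $\tau$ of $\hat\omega$ to $M$ is a trace.

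Shift invariance of $\omega$ gives $\hat\omega(\sum_is_ixs_i^*)=\hat\omega(x)$ on $\O$, hence on $\N$. Taking $x=1-P$ yields $Ps_i(1-P)s_i^*P=0$, that is, $Ps_i=v_i$. Therefore
\[
Ps_Js_I^*P=v_Jv_I^* ,
\]
so the $v_i$ generate $M$. For $|I|=|J|$ the trace property gives
\[
\tau(v_I^*v_J)=\tau(v_Jv_I^*)=\omega(|I\rangle\langle J|).
\]
Insert this in the right hand side of~\eqref{phi}. The result is $r^N\omega(\sigma\otimes|\bt\rangle\langle\bt'|)$, which equals $\varphi(\sigma)_{\bt\bt'}$ by~\eqref{Phi}. The case $N=1$ is the normalization in~\eqref{datum}, and the invariance in~\eqref{datum} is inherited from the $s_i$. \qed

\subsection{Structure of $\F$ and its degeneracies}

Call a Green datum {\em standard} if its group is $G=U(p)\times U(q)$, acting on $K$ in the defining way, and the $w_{at}$ generate $M$. An isomorphism of standard data is an equivariant isomorphism of the algebras that matches the $w_{at}$.

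\begin{theo}\label{main}
For a Fock space $\F$ of type $(p|q)$, with any number $r$ of species, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\F$ satisfies {\rm(Z)};
\item[\rm(b)] $m_\lambda\leq\dim\SS_\lambda(\C^{p|q})$ for all $\lambda$;
\item[\rm(c)] $\F$ is given by the generalized Green ansatz for a datum of type $(p|q)$.
\end{itemize}
The ansatz is a bijection from isomorphism classes of standard Green data of type $(p|q)$ onto these Fock spaces.
\end{theo}

\pf Proposition~\ref{converse} gives (c)$\Rightarrow$(b), equation~\eqref{poly} gives (b)$\Rightarrow$(a), and Proposition~\ref{exist} gives (a)$\Rightarrow$(c) with a standard datum. It remains to show that any standard datum $(G,M',w')$ for $\F$ is isomorphic to~\eqref{M}. Let $\tau'$ be its trace and put $v'_{(a,t)}=w'_{at}/\sqrt r$.

Both $\sum_iv_i'^*v_i'$ and $\sum_iv_i'v_i'^*$ are invariant and have trace $1$, so both equal $1$. Hence $|I\rangle\langle J|\mapsto\tau'(v_I'^*v'_J)$ defines a shift-invariant state of $\A$. It is $G$-invariant and extends $\Phi$, by~\eqref{phi}. By Proposition~\ref{lift} it is $\omega$.

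Since $\sum_i v_i'v_i'^*=1$, Popescu's dilation theorem (see~\cite{BJKW}) provides a unital completely positive map $\Theta:\O\to M'$ with $\Theta(s_Js_I^*)=v'_Jv_I'^*$. By~\eqref{hat} and $U(1)$-invariance, $\tau'\circ\Theta=\hat\omega$. For $y\in M'$ and $x\geq0$ we have
\[
\tau'(y^*\Theta(x)y)=\tau'(\Theta(x)yy^*)\leq\|y\|^2\hat\omega(x).
\]
So these functionals of $x$ are normal on $\N$. The functionals $\tau'(y^*\cdot y)$ span a dense subspace of the predual of $M'$. Thus $\Theta$ extends to a normal map $\N\to M'$.

As $\tau'$ is faithful, $\Theta(1-P)=0$, and so $\Theta(x)=\Theta(PxP)$. The restriction of $\Theta$ to $M$ is therefore unital and trace-preserving, with
\[
\Theta(v_i)=v_i',\qquad\Theta(v_iv_i^*)=v_i'v_i'^* .
\]
The Schwarz inequality gives $\Theta(v_i^*v_i)\geq v_i'^*v_i'$. Both sides have trace $\tau(v_iv_i^*)$, so they are equal. The generators $v_i$ thus lie in the multiplicative domain of $\Theta$, and $\Theta$ is a $*$-homomorphism on $M$. It is injective because it preserves the trace. It is onto and equivariant because it matches the generators. \qed

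\begin{coro}
Let $\F$ have type $(p|q)$. Either $D_N\geq e^{\delta N}$ for some $\delta>0$ and all large $N$, or $D_N$ grows at most polynomially and, coefficient by coefficient,
\[
\sum_\lambda m_\lambda s_\lambda(x_1,\ldots,x_d)\ \leq\ \prod_{i=1}^d\frac{(1+x_i)^q}{(1-x_i)^p}\qquad\hbox{for every }d .
\]
\end{coro}

This follows from (a)$\Rightarrow$(b) and the Cauchy identity. The bound is attained in Example~1. The exponential case also occurs. The function $\varphi(\sigma)=p^{\,{\rm cycles}(\sigma)-N}$ defines a Fock space of type $(p|0)$ with $m_\lambda=\dim\rho_\lambda$ for all $\lambda$ with at most $p$ rows~\cite{BG}. So (Z) cannot be omitted.

\section{The parastatistics Fock space}

The Gelfand--Zetlin patterns of~\cite{SV} label a basis of $V(p)$ because no Young diagram occurs in it twice. We now find all Fock spaces with this property. In this section there is one species, and finite order is not assumed. The letters $x,y,z$ denote creation operators $c^+(f)$.

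Replacing $\varphi(\sigma)$ by $\sgn(\sigma)\varphi(\sigma)$ gives another Fock space, which we call the {\em transpose}. This operation conjugates all Young diagrams. It also interchanges Green's two relations between creation operators,
\begin{equation}
[\{x,y\},z]=0\quad\hbox{(parabosons)},\qquad\quad [[x,y],z]=0\quad\hbox{(parafermions)}.
\label{green}
\end{equation}
Cubic identities of the kind used in the next proof belong to the theory of weak polynomial identities, surveyed in~\cite{Dr}. The point here is that (C) leaves only two of them.

\begin{prop}\label{cubic}
If $m_{(2,1)}\leq1$, then one of the relations~\eqref{green} holds identically.
\end{prop}

\pf The elements $x[x,y]$ and $[x,y]x$ are highest weight vectors of type $(2,1)$, so they are linearly dependent. For orthonormal modes, $z[x,y]$ and $[x,y]z$ have equal norms by (C). They also have the same totally antisymmetric part. So their components of type $(2,1)$ have equal norms, and $x[x,y]=0$ if and only if $[x,y]x=0$. Hence there is $\gamma\neq0$ such that, for all $x$ and $y$,
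\begin{equation}
x[x,y]=\gamma[x,y]x,\qquad\hbox{that is,}\qquad x^2y-(1+\gamma)xyx+\gamma yx^2=0 .
\label{gamma}
\end{equation}
For $\gamma=-1$, polarization gives the first relation~\eqref{green}. For $\gamma=1$, polarization and the Jacobi identity give the second. Suppose that neither relation holds, so that $\gamma\ne0,\pm1$.

{\em No diagram $(N-2,2)$ occurs.} Put $u=[x,y]$. Then $xu=\gamma ux$ and $yu=\gamma uy$, so $u^2=\gamma^2u^2$ and $u^2=0$. In the algebra generated by $x$ and $y$, the ideal generated by $u$ is therefore a quotient of $\Lambda^2\C^2\otimes{\rm Sym}(\C^2)$. Modulo this ideal the algebra is commutative. So the only diagrams with at most two rows are $(N)$ and $(N-1,1)$.

{\em No diagram $(N-2,1,1)$ with $N\geq5$ occurs.} Take the word of length $N$ with $y$ in place $i$, $z$ in place $j$ and $x$ elsewhere. Subtract the same word with $y$ and $z$ exchanged, and call the result $u_{ij}=-u_{ji}$. Let $\psi$ be a linear functional on $\F$ and put $\psi(i,j)=\psi(u_{ij})$ for $i<j$.

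By~\eqref{gamma}, $\psi(i,j)$ satisfies a three-term recurrence with roots $1,\gamma$ in each index, within the range $i<j$. It is determined by its four values with $i\in\{1,2\}$ and $j\in\{N-1,N\}$. Hence
\[
\psi(i,j)=A+B\gamma^i+C\gamma^j+D\gamma^{i+j}.
\]
Now polarize~\eqref{gamma} in $x$ and antisymmetrize in $y,z$. For $1\leq k\leq N-2$ this gives
\[
(2+\gamma)\psi(k+1,k+2)+(1-\gamma)\psi(k,k+2)-(1+2\gamma)\psi(k,k+1)=0 .
\]
After substitution and division by $\gamma-1$, this reads
\[
-2A+(B+C)\gamma^{k+1}+D(1+\gamma)^2\gamma^{2k+1}=0 .
\]
The numbers $1,\gamma,\gamma^2$ are distinct and nonzero. So the cases $k=1,2,3$ force $A=D=B+C=0$, and $\psi(i,j)=B(\gamma^i-\gamma^j)$. A highest weight vector of type $(N-2,1,1)$ has the form $\sum_{i<j}n_{ij}u_{ij}$, where $n$ is antisymmetric with zero row sums. Every $\psi$ vanishes on it, so it is zero.

The same argument applies to the transpose, so the conjugates of these diagrams are absent too. The space of $N+1$ particles is a quotient of $V$ tensored with the space of $N$ particles. By Pieri's rule and induction, only $(N)$, $(N-1,1)$ and their conjugates can occur.

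Since neither relation~\eqref{green} holds, neither $\{x,y\}$ nor $[x,y]$ vanishes identically. For eight orthonormal modes, (C) then shows that
\[
\{x_1,x_2\}\{x_3,x_4\}[x_5,x_6][x_7,x_8]\neq0 .
\]
Every diagram in $({\rm Sym}^2V)^{\otimes2}\otimes(\Lambda^2V)^{\otimes2}$ has at most six rows and at most six columns. The diagrams $(8)$, $(7,1)$ and their conjugates do not, which is a contradiction. \qed

Let $\alpha_1\geq\alpha_2\geq\cdots\geq0$ with $\sum_{a\geq1}\alpha_a\leq1$, and put $\alpha_0=1-\sum_{a\geq1}\alpha_a$. Let $b_0^+$ be fermionic and $b_1^+,b_2^+,\ldots$ bosonic. Let $\F_\alpha$ be the Fock space generated by
\begin{equation}
c^+(f)=\sum_{a\geq0}\sqrt{\alpha_a}\;\theta_a\otimes b_a^+(f),
\label{Fa}
\end{equation}
where the Clifford algebra carries its standard trace. (For other deformations of Green's ansatz see~\cite{MMP}.) Put $\varepsilon(a,b)=1$ if $a=b\geq1$, and $\varepsilon(a,b)=-1$ otherwise. Reordering the summands of~\eqref{Fa} gives
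\begin{equation}
\varphi(\sigma)=\sum_{a_1,\ldots,a_N}\alpha_{a_1}\cdots\alpha_{a_N}\prod_{i<j,\ \sigma(i)>\sigma(j)}\varepsilon(a_i,a_j),
\label{phia}
\end{equation}
which satisfies~\eqref{mult}.

\begin{theo}\label{weighted}
For a Fock space $\F$ of one species the following are equivalent:
\begin{itemize}
\item[\rm(a)] $m_\lambda\leq1$ for all $\lambda$;
\item[\rm(b)] $m_{(2,1)}\leq1$;
\item[\rm(c)] one of the relations~\eqref{green} holds identically;
\item[\rm(d)] $\F$ or its transpose is one of the spaces $\F_\alpha$.
\end{itemize}
Different sequences $\alpha$ give different spaces $\F_\alpha$.
\end{theo}

\pf Clearly (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is Proposition~\ref{cubic}. In $\F_\alpha$ the operator
\begin{equation}
Q(f,g)=\tfrac12\{c^+(f),c^+(g)\}=\sum_{a\geq1}\alpha_a\,b_a^+(f)b_a^+(g)
\label{Q}
\end{equation}
commutes with all creation operators, so (d)$\Rightarrow$(c).

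Assume (c). After transposing, we may assume the paraboson relation. The universal algebra $U$ with this relation has the character of ${\rm Sym}({\rm Sym}^2V)\otimes\Lambda V$, by the Poincar\'e--Birkhoff--Witt theorem. By Littlewood's identity~\cite[I.5]{Mac} this character is $\sum_\lambda s_\lambda$. This proves (a). It remains to prove (d).

{\em Step 1: a specialization of symmetric functions.} Set $\alpha_0=0$ in~\eqref{phia} and regard the other $\alpha_a$ as free variables. We obtain symmetric functions $\phi_\sigma$ of degree $N$, with $\phi_{\sigma\times\sigma'}=\phi_\sigma\phi_{\sigma'}$. Antisymmetrization keeps only the terms with distinct $a_i$, so
\begin{equation}
\frac1{N!}\sum_{\sigma\in S_N}\sgn(\sigma)\phi_\sigma=N!\,e_N ,
\label{eN}
\end{equation}
where $e_N$ is the elementary symmetric function. Hence the $\phi_\sigma$ span the space $\Lambda_N$ of symmetric functions of degree $N$.

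The vanishing of~\eqref{gram} on the relations of $U$ is a linear condition on $\varphi$. It holds for $\phi_\sigma$ at all nonnegative values of the variables. So for each linear functional $\ell$ on $\Lambda_N$, the function $\sigma\mapsto\ell(\phi_\sigma)$ defines an invariant sesquilinear form on the degree $N$ part of $U$. Different $\ell$ give different forms. As $U$ is multiplicity-free, the invariant forms make up a space of dimension $\dim\Lambda_N$. Thus every invariant form arises in this way, and
\[
\varphi(\sigma)=\ell(\phi_\sigma)
\]
for a unique $\ell$ in each degree. By~\eqref{mult}, $\ell$ is a ring homomorphism.

The antisymmetrizer is a projection, so~\eqref{eN} gives $0\leq\ell(e_N)\leq1/N!$. Therefore
\[
E(z)=\sum_N\ell(e_N)z^N=1+z+\cdots
\]
is entire, has nonnegative coefficients, and satisfies $|E(z)|\leq e^{|z|}$.

{\em Step 2: the zeros of $E$ are real.} Let $\pi_k=\ell(\sum_a\alpha_a^{2k})$. If $\pi_1=0$, then $Q=0$, and we have Fermi statistics, which is the case $\alpha_0=1$. Assume $\pi_1>0$.

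For a perfect matching $\mu$ of $\{1,\ldots,2n\}$ put $\Psi_\mu=\prod_{\{i,j\}\in\mu}Q(f_i,f_j)|0\rangle$. By~\eqref{Q} and Step~1, $\langle\Psi_\mu,\Psi_{\mu'}\rangle$ is the product of the $\pi_k$ over the cycles of $\mu\cup\mu'$, where $2k$ is the length of the cycle. Permutations of the modes act unitarily and permute the $\Psi_\mu$.

Take $\mu=\{12\}\{34\}\cdots$ and the self-adjoint contraction $T=\frac1{2n}\sum_{j=3}^{2n}(1\,j)$. Expand $T^k$. When the $k$ indices $j$ lie in distinct pairs of $\mu$, the term contributes $\pi_{k+1}\pi_1^{n-k-1}$ to $(2n)^k\langle\Psi_\mu,T^k\Psi_\mu\rangle$. Each of the other $O(n^{k-1})$ terms is bounded by $\|\Psi_\mu\|^2=\pi_1^n$. Hence
\[
\lim_{n\to\infty}\frac{\langle\Psi_\mu,T^k\Psi_\mu\rangle}{\|\Psi_\mu\|^2}=\frac{\pi_{k+1}}{\pi_1^{k+1}} .
\]
It follows that $\pi_{k+1}=\int y^k\,d\nu(y)$ for a positive measure $\nu$ on $[-\pi_1,\pi_1]$.

Define the entire function $F$ by $F(z^2)=E(z)E(-z)$. Near $u=0$,
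\[
-\frac{F'(u)}{F(u)}=\sum_{k\geq0}\pi_{k+1}u^k=\int\frac{d\nu(y)}{1-uy}.
\]
The integral is holomorphic off the real axis, so the zeros of $F$ are real. Comparing residues, a zero $u_0$ has multiplicity $u_0\,\nu(\{1/u_0\})$, so $u_0>0$. Thus the zeros of $E$ are real. They are negative because its coefficients are nonnegative.

{\em Step 3: the parameters.} By Hadamard's theorem, $E(z)=e^z\prod_{a\geq1}(1+\alpha_az)e^{-\alpha_az}$ with $\alpha_a\geq0$. For real $z>0$,
\[
0\leq z^{-1}\log E(z)=1-\sum_{a\geq1}\bigl(\alpha_a-z^{-1}\log(1+\alpha_az)\bigr).
\]
Letting $z\to\infty$ gives $\sum_{a\ge1}\alpha_a\leq1$. Hence $E(z)=e^{\alpha_0z}\prod_{a\geq1}(1+\alpha_az)$.

Now compute the same series for $\F_\alpha$. By~\eqref{phia}, its $N!\,\ell(e_N)$ is the probability that no value $a\geq1$ is repeated in $N$ independent draws from $(\alpha_a)_{a\geq0}$. This gives the same function $E$. Since $E$ determines $\ell$, we have $\F=\F_\alpha$. The zeros of $E$ determine $\alpha$. \qed

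The spaces $\F_\alpha$ pass continuously from Bose statistics ($\alpha_1=1$) to Fermi statistics ($\alpha_0=1$), with positive norms and no degeneracy. We finally show that Green's spaces are singled out when clustering is also required of annihilation operators. Let $c^-(f)$ be the adjoint of $c^+(f)$ in $\F$. It exists because $c^+(f)$ is homogeneous for the weights of the modes when $f$ is a basis mode, and the weight spaces are finite-dimensional. The following axiom contains (C). It is the pyramidal independence of~\cite{BS}.
\begin{itemize}
\item[(C$^*$)] If $B$ is a polynomial in the $c^\pm$ of $V_1$, and $A,A'$ are polynomials in the $c^\pm$ of $V_2\perp V_1$, then $\langle0|ABA'|0\rangle=\langle0|B|0\rangle\,\langle0|AA'|0\rangle$.
\end{itemize}

\begin{theo}\label{Vp}
A Fock space of one species satisfies {\rm(C$^*$)} and $m_{(2,1)}\leq1$ if and only if there is a positive integer $p$ for which the operators $\sqrt p\,c^\pm$ generate the paraboson or the parafermion Fock space $V(p)$ of order $p$.
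\end{theo}

\pf Write $c_i^\pm=c^\pm(f_i)$, $\kappa=\varphi((12))$ and $B=c_1^-c_2^+c_1^+-\kappa c_2^+$. Then $B|0\rangle=0$. Applying (C$^*$) to $B^\dagger B$ gives $Bc_3^+|0\rangle=0$. Taking the inner product with $c_3^+c_2^+|0\rangle$, we obtain
\begin{equation}
\varphi((123))=\kappa^2 .
\label{six}
\end{equation}
This condition is unchanged by transposition, so by Theorem~\ref{weighted} we may take $\F=\F_\alpha$.

Draw $a$ from $(\alpha_a)_{a\geq0}$ and put $Y=\sum_b\alpha_b\varepsilon(a,b)$. Thus $Y=2\alpha_a-1$ for $a\geq1$, and $Y=-1$ for $a=0$. By~\eqref{phia}, $\kappa$ is the mean of $Y$ and $\varphi((123))$ is the mean of $Y^2$. So~\eqref{six} says that $Y$ is almost surely constant. Either $\alpha_0=1$, which gives parafermions of order $1$, or $\alpha_0=0$ and $\alpha_1=\cdots=\alpha_p=1/p$ for some $p$. The second case is Green's ansatz for parabosons of order $p$, and its transpose is the ansatz for parafermions. Green's triple relations imply that his annihilation operators preserve the space generated by the creation operators. They therefore coincide with $\sqrt p\,c^-$, and $\F=V(p)$.

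Conversely, $V(p)$ is multiplicity-free. Realize it as in Example~2, and expand $B$ into elements of ${\rm Cl}_p$ times monomials in the $b_a^\pm$ of $V_1$. Between states with no particles in $V_1$, each monomial may be replaced by its vacuum expectation. What remains is an $O(p)$-invariant element of ${\rm Cl}_p$, hence the scalar $\langle0|B|0\rangle$. This proves (C$^*$). \qed

\section{Summary and conclusion}

For Fock spaces of finite order and zero entropy, symmetry and cluster decomposition force the form of the creation operators. The particles are ordinary bosons and fermions coupled to one auxiliary algebra, and the statistics determines this algebra. The $\osp(2m+1|2n)$ modules $V(p)$ and their $\Z_2\times\Z_2$-graded analogues are cases in which a Clifford algebra suffices. For one species, Green's relations between creation operators follow from the absence of degeneracy for three particles. The full Fock space $V(p)$, with integer $p$, then follows from the single identity~\eqref{six}.

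Theorem~\ref{main} reduces the classification to ergodic actions of $U(p)\times U(q)$, and we have not attempted to list those actions. Two classes of Fock spaces are not classified here. The first consists of those with exponential degeneracy, such as the quons. The second consists of those of infinite order that satisfy (Z), among which we have treated only the multiplicity-free spaces of one species. Theorem~\ref{weighted} suggests that they too come from an ansatz, with infinitely many components.

\end{document}
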